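\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Why are dendrites noncommutative AR{\small s}?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Because they can be cut into small pieces, one point at a time. From
this we obtain a short proof of the theorem of Chigogidze and
Dranishnikov: for a compact Hausdorff space $X$, the algebra $C(X)$ is
projective among unital $C^*$-algebras exactly when $X$ is an absolute
retract with $\dim X\le 1$, that is, a dendrite. The lift is a norm
limit of direct sums of point evaluations. Its construction uses no
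lifting result except that self-adjoint elements lift.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{compactum} we mean a nonempty compact Hausdorff space,
metrizable or not. A compactum $X$ is an \emph{absolute retract} (AR)
when maps into $X$ extend from closed subsets of any compactum to the
whole of it. Equivalently, $X$ is a retract of a cube $[0,1]^\Gamma$.
A \emph{dendrite} is a connected, locally connected, metrizable
compactum which contains no circle, i.e., no homeomorphic copy of
$S^1$.

Write $\mathcal C^1$ for the category of unital $C^*$-algebras with
unital $*$-homomorphisms. The algebra $C(X)$ is \emph{projective} in
$\mathcal C^1$, and $X$ is called a \emph{noncommutative AR}, if each
morphism $\varphi$ from $C(X)$ to a quotient $B/J$ has a lift $\psi$:
\[
\xymatrix{
 & B \ar[d]^{\pi}\\
 C(X) \ar[r]_{\varphi} \ar@{-->}[ur]^{\psi} & B/J
}
\]
When only commutative $B$ are allowed, Gelfand duality turns this into
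the definition of an AR. So every noncommutative AR is an AR. The
converse fails because of the following obstruction, which we take from
\cite{CD}.

\begin{ex}\label{E:circle}
\emph{A noncommutative AR contains no circle.} Let $u$ be the unilateral
shift. By \cite{Cob} there is a surjective morphism
$\pi\colon C^*(u)\to C(S^1)$, with $\pi(u)=z$, whose kernel consists of
the compact operators. Suppose that $i\colon S^1\to X$ is an embedding.
Tietze's theorem gives $g\in C(X)$ with $g\circ i=z$. If $\psi$ were a
lift of $f\mapsto f\circ i$, then $\psi(g)$ would be a normal compact
perturbation of $u$. This is impossible, since $u$ has Fredholm index
$-1$ and a normal Fredholm operator has index $0$.
\end{ex}

Chigogidze and Dranishnikov \cite[Theorem 4.3]{CD} proved that the
noncommutative ARs are exactly the ARs of covering dimension at most
one. The hard part is the projectivity of $C(X)$ for a dendrite $X$.
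Their proof begins with finite trees, for which it uses Loring's theory
\cite{Lor} to obtain projectivity and a presentation by stable
relations. It then builds $X$ by attaching one edge at a time,
perturbing the lift at each step. S{\o}rensen and Thiel \cite{ST}
developed this method to characterize the compact metric spaces $X$
with $C(X)$ semiprojective, and they recover the result for dendrites
in their Remark~5.4. Enders \cite{End} went on to treat subhomogeneous
algebras.

The proof given here needs no finite trees, relations or
semiprojectivity, and it never corrects a partial lift. We represent $B$
on a Hilbert space $H$ and observe that cutting $X$ at a point splits
the \emph{lifting problem} into a direct sum of two. After many cuts
the pieces are small, and over a small piece a point evaluation nearly
solves the problem. The direct sums of these evaluations need not take
values in $B$, but they converge in norm, and their limit does.

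The plan of splitting repeatedly comes from the work of Brown, Douglas
and Fillmore on extensions by the compact operators \cite{BDF} (see
also \cite{CM}). Lemma~\ref{L:split} is an analogue, for an arbitrary
ideal, of their first splitting lemma. Its proof starts from the
standard way of lifting two orthogonal positive elements. That device
also underlies the theorem on direct sums \cite[Theorem 10.1.11]{Lor}
which is applied to one-point unions in \cite{CD}. The topological
statements of Section~\ref{S:top} are known. We prove them directly, so
that the nonmetrizable case is covered without the theory of soft maps
used in \cite{CD}.

\section{Lifting problems and their splitting}

Let $Y$ be a compactum and $H$ a Hilbert space. A \emph{lifting problem
over $Y$ on $H$} is a unital $*$-homomorphism
$\varphi\colon C(Y)\to B/J$, where $B\subseteq\mathbb B(H)$ is a
$C^*$-subalgebra containing $1_H$ and $J$ is a closed ideal of $B$. We
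allow $J=B$ and $H=0$. We take cosets literally: $\varphi(f)$ is a
nonempty norm-closed \emph{set of operators} on $H$. By the definition
of the quotient norm, for $f\in C(Y)$ and $y\in Y$,
\begin{equation}\label{eq:small}
\dist\bigl(f(y)1_H,\varphi(f)\bigr)=\|\varphi(f-f(y))\|\le\diam f(Y).
\end{equation}

We say that $Y$ is \emph{cut} into $Y_1$ and $Y_2$ if these are closed
subsets with union $Y$ and exactly one common point.

\begin{lem}\label{L:split}
Let a metric compactum $(Y,d)$ be cut into $Y_1$ and $Y_2$, and let
$\varphi\colon C(Y)\to B/J$ be a lifting problem over $Y$ on $H$. Then
there are an orthogonal decomposition $H=H_1\oplus H_2$ and lifting
problems $\varphi_k$ over $Y_k$ on $H_k$, $k=1,2$, such that
\[
\varphi_1(f|_{Y_1})\oplus\varphi_2(f|_{Y_2})\subseteq\varphi(f)
\qquad\text{for all } f\in C(Y).
\]
Here the left side is the set of all $a_1\oplus a_2$ with
$a_k\in\varphi_k(f|_{Y_k})$.
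\end{lem}

\begin{proof}
Let $Y_1\cap Y_2=\{c\}$. Let $A_k\subseteq C(Y)$ be the ideal of
functions vanishing on $Y_{3-k}$, and let $h_k\in A_k$ be equal to
$d(\cdot,c)$ on $Y_k$. Choose a self-adjoint $b\in\varphi(h_1-h_2)$.
Its positive part $b_1$ and negative part $b_2$ satisfy
$b_k\in\varphi(h_k)$ and $b_1b_2=0$. Put $H_2=\ker b_1$ and
$H_1=H_2^\perp$. Let $p_k$ be the projection onto $H_k$, so that
$b_k=p_kb_kp_k$.

The set
\[
D_k=\{a\in B : a=p_kap_k\}
\]
is a $C^*$-subalgebra of $B$ containing $b_kBb_k$. Its image in $B/J$
is therefore closed and contains $\varphi(h_k^2C(Y))$. Since
$h_k^2C(Y)$ is dense in $A_k$, the image contains $\varphi(A_k)$. This
image is canonically isomorphic to $D_k/J_k$, where $J_k=J\cap D_k$.
Hence $g\mapsto\varphi(g)\cap D_k$ is a $*$-homomorphism
$A_k\to D_k/J_k$.

View $B_k=\mathbb Cp_k+D_k$ as a unital $C^*$-subalgebra of
$\mathbb B(H_k)$; it contains $J_k$ as a closed ideal. Restriction to
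$Y_k$ identifies $C(Y_k)$ with $A_k$ with a unit adjoined. So our
homomorphism extends to a unital one,
$\varphi_k\colon C(Y_k)\to B_k/J_k$.

Every $f\in C(Y)$ has the form $f(c)+g_1+g_2$ with $g_k\in A_k$, and
then
\[
\varphi_k(f|_{Y_k})=f(c)p_k+\bigl(\varphi(g_k)\cap D_k\bigr).
\]
As $p_1+p_2=1_H$, the sum of these two sets is contained in
$f(c)1_H+\varphi(g_1)+\varphi(g_2)=\varphi(f)$.
\end{proof}

Note that $p_1$ and $p_2$ need not belong to $B$. Because the pieces
share the point $c$, the two projections receive the same coefficient
$f(c)$, and only their sum appears in the end.

\section{Topological preliminaries}\label{S:top}

We use two groups of textbook facts.
\begin{itemize}
\item[(T1)] Distinct points of a path connected Hausdorff space are
joined by an arc \cite[\S31]{Wil}. A connected open subset of a locally
connected metrizable continuum is path connected
\cite[Chapter VIII]{Nad}.
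\item[(T2)] If $X$ is a compactum with $\dim X\le1$, then every map from
a closed subset of $X$ to $S^1$ extends over $X$. For metrizable
compacta, $\dim$ equals the small inductive dimension $\ind$. See
\cite{Eng}.
\end{itemize}

The choice of a countable set of coordinates in the next proof is
borrowed from Shchepin's spectral method \cite{Shc}.

\begin{pro}\label{P:metr}
An AR compactum $X$ which contains no circle is a dendrite.
\end{pro}

\begin{proof}
Let $r=(r_\gamma)_{\gamma\in\Gamma}$ be a retraction of $[0,1]^\Gamma$
onto $X$. As a retract of a cube, $X$ is path connected and locally
connected. It remains to show that $X$ is metrizable, and we may assume
that it is not a point.

By the Stone--Weierstrass theorem each $r_\gamma$ depends only on a
countable set $\Gamma_\gamma$ of coordinates. Start with one coordinate
which is not constant on $X$, and repeatedly adjoin $\Gamma_\gamma$ for
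all $\gamma$ already chosen. The union is a countable set $\Lambda$
with $\Gamma_\gamma\subseteq\Lambda$ for all $\gamma\in\Lambda$. Write
points of the cube as
$(s,v)\in[0,1]^\Lambda\times[0,1]^{\Gamma\setminus\Lambda}$, and let
$q(s,v)=s$. Then $qr(s,v)$ does not depend on $v$. Since $r$ fixes the
points of $X$, it follows that
\begin{equation}\label{eq:fibre}
qr(s,v)=s\qquad\text{for all } s\in q(X) \text{ and all } v.
\end{equation}

Suppose that $x=(s,v)$ and $y=(s,w)$ are distinct points of $X$. The
space $q(X)$ is path connected and is not a point, so it contains an
arc $L$ from $s$ to some $t\ne s$. Let $M$ be the straight segment from
$v$ to $w$. The sets
\[
E=r(\{s\}\times M),\qquad
F=r\bigl((L\times\{v,w\})\cup(\{t\}\times M)\bigr)
\]
are path connected and contain $x$ and $y$. By \eqref{eq:fibre},
$E\subseteq q^{-1}(s)$ and $F\cap q^{-1}(s)=\{x,y\}$. Thus an arc from
$x$ to $y$ in $E$ and another in $F$ together form a circle in $X$, a
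contradiction. Hence $q$ embeds $X$ in the metrizable cube
$[0,1]^\Lambda$.
\end{proof}

\begin{pro}\label{P:cut}
Let $(X,d)$ be a dendrite. There are finite closed covers
$\mathcal P_0=\{X\},\mathcal P_1,\mathcal P_2,\dots$ of $X$ such that
$\mathcal P_n$ arises by cutting some members of $\mathcal P_{n-1}$ in
two, and $\max_{Y\in\mathcal P_n}\diam Y\to0$. Moreover,
$\dim X\le1$.
\end{pro}

\begin{proof}
We may assume that $X$ is not a point. Given $x\ne y$, take an arc $L$
from $x$ to $y$ and a point $c\in L\setminus\{x,y\}$. No arc $L'$ from
$x$ to $y$ avoids $c$. Otherwise the closure of the component of $c$ in
$L\setminus L'$ would be an arc meeting $L'$ exactly in its two ends,
and $L\cup L'$ would contain a circle. The components of
$X\setminus\{c\}$ are open, so by (T1) the points $x$ and $y$ lie in
different ones. Thus $X\setminus\{c\}$ is the union of disjoint open
sets $U\ni x$ and $V\ni y$.

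The resulting sets $U\times V$ cover the complement of the diagonal in
$X\times X$. Choose a countable subcover $U_n\times V_n$, $n\ge1$, with
corresponding points $c_n$. Suppose that $\mathcal P_{n-1}$ has been
defined and has connected members. If $Y\in\mathcal P_{n-1}$ meets both
$U_n$ and $V_n$, then $c_n\in Y$, and we cut $Y$ into $Y\setminus U_n$
and $Y\setminus V_n$. These pieces are connected, since $Y$ retracts
onto either one by collapsing the other to $c_n$. Leaving the remaining
members unchanged, we obtain $\mathcal P_n$.

For $\varepsilon>0$, the compact set
$\{(x,y):d(x,y)\ge\varepsilon\}$ is covered by the sets $U_k\times V_k$
with $k\le n$, once $n$ is large. No member of $\mathcal P_n$ meets
both $U_k$ and $V_k$ for such $k$. So all its members have diameter at
most $\varepsilon$.

Finally, the union of the members of $\mathcal P_n$ containing a given
point is a neighborhood of that point, of diameter at most
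$2\varepsilon$. Its boundary is finite, because distinct members meet
only in points of $\{c_1,\dots,c_n\}$. Therefore
$\dim X=\ind X\le1$.
\end{proof}

\section{The main theorem}

\begin{thm}[Chigogidze--Dranishnikov]
For every compactum $X$, these three statements are equivalent:
\begin{enumerate}
\item $C(X)$ is projective in $\mathcal C^1$;
\item $X$ is an AR with $\dim X\le1$;
\item $X$ is a dendrite.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(3)$. The space $X$ is an AR, and it contains no
circle by Example~\ref{E:circle}. Apply Proposition~\ref{P:metr}.

$(2)\Longrightarrow(3)$. By (T2), a circle in $X$ would be a retract of
$X$, hence of a cube, and so would be contractible. Thus there is none,
and Proposition~\ref{P:metr} applies again.

$(3)\Longrightarrow(1)$. Let $\varphi\colon C(X)\to B/J$ be a morphism
in $\mathcal C^1$, and represent $B$ faithfully and unitally on a
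Hilbert space $H$. Take the covers $\mathcal P_n$ of
Proposition~\ref{P:cut}. Start with $H_X=H$ and $\varphi_X=\varphi$,
and apply Lemma~\ref{L:split} at every cut. This assigns to each piece
$Y$ a subspace $H_Y$ and a lifting problem $\varphi_Y$ over $Y$ on
$H_Y$. By induction on $n$, for all $f\in C(X)$,
\begin{equation}\label{eq:sum}
H=\bigoplus_{Y\in\mathcal P_n}H_Y
\qquad\text{and}\qquad
\bigoplus_{Y\in\mathcal P_n}\varphi_Y(f|_Y)\subseteq\varphi(f).
\end{equation}
Pick a point $x_Y$ in each piece $Y$, and define unital
$*$-homomorphisms
\[
\psi_n\colon C(X)\to\mathbb B(H),\qquad
\psi_n(f)=\bigoplus_{Y\in\mathcal P_n}f(x_Y)1_{H_Y}.
\]
By uniform continuity,
$\omega_n(f)=\max_{Y\in\mathcal P_n}\diam f(Y)$ tends to $0$.

For $m\ge n$, each $Z\in\mathcal P_m$ descends from some
$Y\in\mathcal P_n$, and then $Z\subseteq Y$ and $H_Z\subseteq H_Y$. On
$H_Z$ the operator $\psi_m(f)-\psi_n(f)$ is the scalar
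$f(x_Z)-f(x_Y)$. Hence
\[
\|\psi_m(f)-\psi_n(f)\|\le\omega_n(f),
\]
and the norm limit $\psi(f)=\lim_n\psi_n(f)$ defines a unital
$*$-homomorphism $\psi\colon C(X)\to\mathbb B(H)$.

The norm of a direct sum is the largest of the norms of its summands.
So \eqref{eq:small}, applied to each $\varphi_Y$, and \eqref{eq:sum}
give
\[
\dist\bigl(\psi_n(f),\varphi(f)\bigr)
\le\max_{Y\in\mathcal P_n}
\dist\bigl(f(x_Y)1_{H_Y},\varphi_Y(f|_Y)\bigr)
\le\omega_n(f).
\]
The coset $\varphi(f)$ is closed, so it contains $\psi(f)$. In other
words, $\psi$ takes values in $B$ and lifts $\varphi$.

$(3)\Longrightarrow(2)$. We have just shown that $X$ is a
noncommutative AR, so it is an AR. The bound $\dim X\le1$ is part of
Proposition~\ref{P:cut}.
\end{proof}

\end{document}
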